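# Universal covers of finite dimensional algebras without parallel arrows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Meur proved that, in characteristic zero, an algebra whose quiver has no double bypass has a largest fundamental group and a universal Galois covering. We prove both statements for every quiver without parallel arrows, allowing double bypasses, oriented cycles and loops. We also prove them in characteristic $p$ when the Loewy length is at most $p+2$. For the covering statement this bound is optimal for every $p$. For arbitrary quivers in characteristic zero we prove a relative version and a finiteness theorem. Finally, we show that Le Meur's theorem on fundamental groups fails in every positive characteristic.

## 1. Introduction

### 1.1 Conventions

Let $k$ be a field, $Q$ a finite connected quiver, and $A$ a quotient of $kQ$ by an admissible ideal. Over an algebraically closed field, every basic connected finite dimensional algebra has this form. Paths and morphisms are composed from left to right, maps and functors from right to left.

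We fix the vertex idempotents $e_x$ and regard $A$ as a category with morphism spaces $A_{xy}=e_xAe_y$. Let $\mathfrak r$ be the radical, let $V_{xy}=e_x(\mathfrak r/\mathfrak r^2)e_y$, and let $\ell\ge2$ be least with $\mathfrak r^\ell=0$. "No parallel arrows" means $\dim V_{xy}\le1$ for all $x,y$.

All algebra automorphisms are required to fix the $e_x$. A *presentation* is a surjection $\nu:kQ\to A$ that fixes the $e_x$ and has admissible kernel. A *covering* is a Galois covering $F:\mathcal C\to A$ with $\mathcal C$ connected and locally bounded, as in [L1].

For $J=\ker\nu$, we use the homotopy relation $\sim_J$, the group $\pi_1(Q,J)$ at a base vertex $x_0$, and the universal cover $\tilde A_J=k\tilde Q/\tilde J$ of the bound quiver [MP, L1]. Write $F_\nu:\tilde A_J\to A$ for the resulting covering.

* A presentation with kernel $I_0$ is **dominant** if, for the kernel $J$ of every presentation, the identity on walks induces a surjection $\pi_1(Q,I_0)\to\pi_1(Q,J)$. Equivalently, ${\sim_{I_0}}\subseteq{\sim_J}$.
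* A covering $F$ **dominates** $F'$ if $F'P=\sigma F$ for some linear functor $P$ and some automorphism $\sigma$ of $A$. They are **equivalent** if $P$ can be taken invertible. A covering is **universal** if it dominates all coverings.
* A covering $F:\mathcal C\to A$ with group $G$ is a **quotient of $F_\nu$** if there are an exact sequence $1\to N\to\pi_1(Q,J)\to G\to1$, a Galois covering $P:\tilde A_J\to\mathcal C$ with group $N$, and an automorphism $\sigma$ with $FP=\sigma F_\nu$.

### 1.2 Previous results

A *bypass* is a pair $(\alpha,u)$ consisting of an arrow and a different path parallel to it. A *double bypass* consists of bypasses $(\alpha,u)$ and $(\beta,v)$ with $\beta$ occurring in $u$. A quiver without double bypass has no parallel arrows and no oriented cycles.

For $k$ algebraically closed, Le Meur constructed a dominant presentation $\nu_0$, such that every covering is a quotient of $F_{\nu_0}$, in two cases:

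* $\operatorname{char}k=0$ and $Q$ has no double bypass ([L1], the source paper);
* $A$ is monomial and $Q$ has neither oriented cycles nor parallel arrows [L2].

These are the best results I know under hypotheses on the quiver and its relations. Universal coverings are also known for special classes, including representation-finite algebras [BG, MP], piecewise hereditary algebras [L3] and Schurian categories [CRS]. I do not claim to subsume all of those results.

For general algebras, Briggs and Rubio y Degrassi [BR] showed that every maximal torus of $HH^1(A)$ is dual to some fundamental group. That theorem concerns abelian quotients of fundamental groups. This account of the literature is from memory.

### 1.3 New results

**Theorem 1.** *Suppose that $Q$ has no parallel arrows and that one of the following holds:*

1. *$\operatorname{char}k=0$;*
2. *$\operatorname{char}k=p$ and $\mathfrak r^{p+2}=0$;*
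3. *$\operatorname{char}k=p$, $Q$ has no double bypass, and each path contains fewer than $p$ arrows that have a bypass;*
4. *$A$ is monomial and $Q$ has no oriented cycle.*

*More generally, it suffices that condition (H) of §3.1 holds. Then there is a presentation $\nu_0$, with kernel $I_0$, such that:*

* *(a) $\nu_0$ is dominant.*
* *(b) Every covering is a quotient of $F_{\nu_0}$, with $\sigma$ inducing the identity on $\mathfrak r/\mathfrak r^2$.*
* *(c) The map $N\mapsto\tilde A_{I_0}/N$ is a bijection from the normal subgroups of $\pi_1(Q,I_0)$ to the equivalence classes of coverings of $A$.*

Cases 1–3 are the improvement. Case 4 shows that the theorem also contains [L2]. The proof computes $I_0$ by linear algebra over $k$.

To treat parallel arrows, fix a total order on the arrows. A **flag** $\Phi$ is a choice of a complete flag in each $V_{xy}$. The flag of a presentation $\nu$ consists of the subspaces spanned by the classes of
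$$\{\nu(\beta):\beta\text{ parallel to }\alpha,\ \beta\ge\alpha\},\qquad \alpha\in Q_1.$$
A covering $F$ is **compatible** with $\Phi$ if each subspace in $\Phi$ is spanned by classes of elements of $\mathfrak r$ that are images of morphisms under $F$. Every covering is compatible with some flag (Lemma 2.2). Without parallel arrows there is only one flag.

**Theorem 2.** *Let $\operatorname{char}k=0$ and let $Q$ be arbitrary.*

* *(a) For each flag $\Phi$ there is a presentation $\nu_0$ with flag $\Phi$ such that ${\sim_{\ker\nu_0}}\subseteq{\sim_{\ker\nu}}$ for all $\nu$ with flag $\Phi$, and every covering compatible with $\Phi$ is a quotient of $F_{\nu_0}$.*
* *(b) $A$ has a universal covering if and only if there is a flag $\Phi$ such that each covering is compatible with $\sigma\Phi$ for some automorphism $\sigma$.*
* *(c) If $k$ is algebraically closed, there are finitely many presentations $\nu_1,\dots,\nu_n$ such that every covering is a quotient of some $F_{\nu_j}$.*

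**Theorem 3 (sharpness).**

* *(a) Over every field of characteristic $p>0$ there is an algebra with $\mathfrak r^{p+3}=0$, without parallel arrows or oriented cycles, that has no universal covering.*
* *(b) Over every field of characteristic $p>0$ there is an algebra without double bypass, with at most $p$ bypassed arrows on each path, that has neither a dominant presentation nor a universal covering.*
* *(c) Over $\mathbb C$ there is an algebra without oriented cycles, with all $\dim V_{xy}\le2$, that has neither a dominant presentation nor a universal covering.*

The characteristic 2 example in [L1] still has a dominant presentation. Part (b) shows that the conclusion of Theorem 1 of [L1] can itself fail.

**Sources of ideas.** Echelon bases and exponentials of derivations are used in [L1]. Normalising coefficients one at a time is in the spirit of Belitskii's algorithm for matrix problems. The new point is that a single normal form can be reached while respecting any given grading, abelian or not. Theorem 2(c) adapts Richardson's tangent space argument [R].

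## 2. Coverings and gradings

This section sets out the dictionary of [G, CM] in the form we need. A *degree function* is a map $\deg:Q_1\to G$ to a group. It extends multiplicatively to walks and grades $kQ$.

For an admissible ideal $J$, choose walks $\gamma_x$ from $x_0$ to $x$, with $\gamma_{x_0}$ trivial. For $\alpha:x\to y$ put
$$\deg_J\alpha=[\gamma_x\alpha\gamma_y^{-1}]\in\pi_1(Q,J).$$
Two parallel walks have the same $\deg_J$ exactly when they are $\sim_J$-equivalent.

**Lemma 2.1.** *An admissible ideal $K$ is homogeneous for $\deg$ if and only if $\deg$ is constant on $\sim_K$-classes. In particular, ${\sim_K}\subseteq{\sim_J}$ if and only if $K$ is homogeneous for $\deg_J$.*

*Proof.* If $K$ is homogeneous, the homogeneous components of a minimal relation are subsums lying in $K$. So minimal relations are homogeneous. The converse holds because minimal relations span $K$. Finally, homogeneity of all minimal relations says exactly that $\deg$ respects the generators of $\sim_K$. ∎

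Let $F:\mathcal C\to A$ be a covering with group $G$. Choose an object $\hat x$ over each vertex $x$, and put $A^g_{xy}=F(\mathcal C(\hat x,g\hat y))$. This is a $G$-grading of $A$. It identifies $\mathcal C$ with the category having objects $(g,x)$ and morphism spaces
$$\mathcal C((g,x),(h,y))=A_{xy}^{g^{-1}h}.\tag{1}$$
The homogeneous elements of $A_{xy}$ are exactly the images of morphisms of $\mathcal C$.

Conversely, suppose the kernel of a presentation $\nu$ is homogeneous for a degree function. Then (1) defines a Galois covering by a locally bounded category. It is connected exactly when every element of $G$ is the degree of a closed walk at $x_0$. For $\deg_{\ker\nu}$ one obtains $F_\nu$.

For the grading defined by a covering, $\mathfrak r$ is homogeneous. Indeed, $e_x\mathfrak re_y=A_{xy}$ for $x\ne y$. An invertible element of $A^g_{xx}$ with $g\neq1$ would have a homogeneous inverse, making two distinct objects of $\mathcal C$ isomorphic. Since $A_{xx}$ is local, $A_{xx}^g\subseteq\mathfrak r$ for all $g\ne1$, which proves the claim. Hence $\mathfrak r^2$ is homogeneous and each $V_{xy}$ is graded. Compatibility with $\Phi$ means that the subspaces in $\Phi$ are homogeneous.

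Call $\nu$ **adapted** to $F$ if every $\nu(\alpha)$ is homogeneous. Setting $\deg\alpha=\deg\nu(\alpha)$ then makes $\nu$ a graded map with homogeneous kernel. Without parallel arrows, $\deg\alpha$ is the degree of the line $V_{xy}$, so it does not depend on the adapted presentation.

**Lemma 2.2.**

* *(a) $F$ is compatible with $\Phi$ if and only if it has an adapted presentation with flag $\Phi$. Every covering is compatible with some flag.*
* *(b) If $\nu$ is adapted to $F$, then $F$ is a quotient of $F_\nu$, with $\sigma=1$.*
* *(c) If $F'P=\sigma F$ and $\nu$ is adapted to $F$, then $\sigma\nu$ is adapted to $F'$. If moreover $Q$ has no parallel arrows, every closed walk of degree $1$ for $F$ has degree $1$ for $F'$.*
* *(d) If $Q$ has no parallel arrows, a presentation adapted to a universal covering is dominant.*

*Proof.* (a) A graded space has a complete flag of homogeneous subspaces, and every such flag comes from an ordered homogeneous basis. Lifting these bases of the $V_{xy}$ to homogeneous elements of $e_x\mathfrak re_y$ gives an adapted presentation. The converse is immediate.

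(b) Let $J=\ker\nu$. By Lemma 2.1, $\deg$ induces a homomorphism $\rho:\pi_1(Q,J)\to G$. It is onto because $\mathcal C$ is connected.

The objects of $\tilde A_J$ are the classes $[w]$ of walks starting at $x_0$. The space of morphisms $[w]\to[w']$ is the span in $kQ/J$ of the paths $v$ with $[wv]=[w']$. For $w$ ending at $x$, put $P[w]=(\deg w,x)$, and let $P$ act on morphisms by $\nu$. Then $FP=F_\nu$. The functor $P$ is onto on objects, and its fibres are the orbits of $N=\ker\rho$.

Fix $[w]$ and $(h,y)$. As $[w']$ runs over the fibre of $(h,y)$, the spaces $\tilde A_J([w],[w'])$ run over the spans of the homotopy classes of paths $x\to y$ of degree $(\deg w)^{-1}h$. Their sum is direct because $J$ is $\deg_J$-homogeneous, and $\nu$ maps it isomorphically onto $A_{xy}^{(\deg w)^{-1}h}$. So $P$ induces an isomorphism $\tilde A_J/N\cong\mathcal C$.

(c) If $\nu(\alpha)=F(a)$, then $\sigma\nu(\alpha)=F'(Pa)$ is homogeneous for $F'$. For the second assertion write $P(g,x)=(\phi(g,x),x)$. Applying $P$ to the lifts of $\nu(\alpha)$, for $\alpha:x\to y$, gives
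$$\phi(g\deg\alpha,y)=\phi(g,x)\deg'\alpha.$$
The same formula follows for all walks. Apply it to a closed walk of degree $1$.

(d) Let $K$ be the kernel of this presentation, and let $J=\ker\nu'$ for any presentation $\nu'$. By (c), $F_{\nu'}$ has an adapted presentation with kernel $K$. So $K$ is $\deg_J$-homogeneous, and Lemma 2.1 applies. ∎

## 3. A normal form respecting all gradings

In this section $Q$ is arbitrary and a flag $\Phi$ is fixed.

### 3.1 Triangular automorphisms and condition (H)

Let $B$ be $kQ$ modulo the paths of length at least $\ell$. Let $E\subseteq B$ be the span of the paths of length $2,\dots,\ell-1$. Presentations factor through $B$, and we regard their kernels as subspaces of $E$.

Order the nontrivial paths first by length and then lexicographically. This order is compatible with concatenation. A **move** is a pair $b=(\alpha,u)$, where $\alpha$ is an arrow and $u>\alpha$ is a parallel path of length less than $\ell$. Applying the move to a path means replacing one occurrence of $\alpha$ by $u$.

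Let $\partial_b$ be the derivation of $B$ that sends $\alpha$ to $u$ and kills the vertices and the other arrows. Let $\mathfrak u$ be the span of the $\partial_b$. Let $U$ be the group of automorphisms of $B$ of the form
$$g(\alpha)=\alpha+\sum_{(\alpha,u)\text{ a move}}g_{\alpha,u}\,u.$$
Every choice of coefficients gives an automorphism, because the resulting endomorphism is unitriangular in the path basis.

A *dilatation* is an automorphism that rescales the arrows. Dilatations preserve supports, so they affect neither homogeneity nor homotopy relations. The definition of the flag of a presentation gives:

$$\text{if $\nu,\nu'$ have the same flag, then }\nu'=\nu gD\text{ with $g\in U$ and $D$ a dilatation.}\tag{2}$$

Let $\omega$ be a degree function with values in an abelian group. The **weight** of a move $(\alpha,u)$ is $\omega(u)-\omega(\alpha)$. Consider sequences $w_0,\dots,w_n$ of basis paths of $E$ in which each path is obtained from the previous one by a move, and all these moves have the same weight. Let $d(\omega)$ be the largest possible $n$, or $0$ if $E=0$. It is finite because moves increase paths.

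> **(H)** Some presentation with flag $\Phi$ has a kernel that is homogeneous for an abelian degree function $\omega$ with $d(\omega)!\ne0$ in $k$.

**Lemma 3.1.** *Condition (H) holds for every flag in characteristic zero, and in cases 2–4 of Theorem 1.*

*Proof.* In characteristic zero and in cases 2 and 3, take $\omega=0$. In case 2 every move increases length, and the lengths lie between $2$ and $p+1$. In case 3 every move lowers the number of bypassed arrows in a path by one. In both cases $d(0)\le p-1$.

In case 4, take a monomial presentation and the tautological map $\omega:Q_1\to\mathbb Z^{Q_1}$. As $Q$ has no oriented cycle, $\alpha$ does not occur in $u$ for any move $(\alpha,u)$. So the weight determines $\alpha$. Also $\alpha$ occurs at most once in any path. Hence $d(\omega)\le1$. ∎

For the rest of §3 assume (H). Let $I$ and $\omega$ be the kernel and degree function it provides, and put $d=\max(1,d(\omega))$.

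**Proposition 3.2.** *The orbit $UI$ contains an ideal $I_0$ with the following property. For every degree function, with values in any group, and every homogeneous $J\in UI$, there is a degree-preserving $h\in U$ with $hJ=I_0$.*

The proof occupies §§3.2–3.4.

### 3.2 Exponentials, leading moves and diagonal parts

Call $\delta\in\mathfrak u$ **pure** if it is a combination of $\partial_b$ whose moves all have the same weight. For pure $\delta$, define $\operatorname{Exp}\delta\in U$ on arrows by $\alpha\mapsto\sum_{n=0}^d\delta^n(\alpha)/n!$. Then
$$(\operatorname{Exp}\delta)|_E=\sum_{n=0}^d\frac{(\delta|_E)^n}{n!}.\tag{3}$$
To see this, expand the image of a path $\alpha_1\cdots\alpha_j$, with $j\ge2$, into terms $\prod_i\delta^{n_i}(\alpha_i)/n_i!$. The terms with $\sum n_i>d$ vanish in $B$, by the definition of $d(\omega)$. The others add up to (3) by the Leibniz rule.

Order pairs of paths by
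$$(v,w)\prec(v',w')\iff v>v',\ \text{ or }\ v=v'\text{ and }w<w'.\tag{4}$$
The *coefficient at the move $(\alpha,u)$* of an element of $U$ or $\mathfrak u$ is the coefficient of $u$ in its value on $\alpha$. The **leading move** of $g\ne1$, or of $\delta\ne0$, is the first move with a nonzero coefficient.

An element $g\in U$ has zero coefficients before $b=(\alpha,u)$ exactly when it fixes all arrows larger than $\alpha$ and $g\alpha\equiv\alpha+g_bu$ modulo paths larger than $u$. Such elements form a subgroup on which $g\mapsto g_b$ is additive. For pure $\delta\neq0$, the automorphism $\operatorname{Exp}\delta$ has the same leading move and leading coefficient as $\delta$.

Given any degree function $\deg:Q_1\to G$, define the **diagonal part** of $\delta=\sum\tau_b\partial_b$ by
$$\delta^0=\sum_{b=(\alpha,u),\ \deg\alpha=\deg u}\tau_b\,\partial_b .$$
By cancellation in $G$, the paths $v\alpha w$ and $vuw$ have equal degrees if and only if $\deg\alpha=\deg u$. Therefore
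$$\delta^0=\sum_{g\in G}\operatorname{pr}_g\,\delta\,\operatorname{pr}_g,\tag{5}$$
where $\operatorname{pr}_g$ is the projection onto degree $g$. If $\delta$ is pure, then $\delta^0$ is pure and $\operatorname{Exp}\delta^0$ preserves degrees.

### 3.3 Echelon coordinates

The *tip* of a nonzero element of $E$ is the smallest path in its support. Let $T$ be the set of tips of elements of $I$, and $S$ the set of the remaining basis paths of $E$. Write $E_{>v}$ for the span of the basis paths larger than $v$. Let $\mathfrak n$ be the space of linear maps $f:E\to E$ with $f(v)\in E_{>v}$ for every basis path $v$.

The maps $1+f$, for $f\in\mathfrak n$, preserve tips. In particular, every member of $UI$ has tip set $T$. Any subspace $J\subseteq E$ with tip set $T$ has a unique basis of the form
$$r_t^J=t+\sum_{s\in S,\ s>t}c_{t,s}(J)\,s\qquad(t\in T).$$
If $J$ is homogeneous, then so is each $r^J_t$: its component of degree $\deg t$ lies in $J$ and has the same form.

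List the coordinates $c_{t,s}$ in the order (4) as $c_1,\dots,c_m$. For $0\le i\le m$ put
$$\mathcal N_i(J)=\{f\in\mathfrak n: c_j((1+f)J)=c_j(J)\text{ for all }j\le i\}.$$
For $i<m$ and $f\in\mathcal N_i(J)$ put
$$\lambda(f)=c_{i+1}((1+f)J)-c_{i+1}(J).$$
Thus $\mathcal N_{i+1}(J)$ is the zero set of $\lambda$. We apply this notation to derivations by restricting them to $E$.

**Lemma 3.3.** *Let $i<m$.*

* *(a) $\mathcal N_i(J)$ is a linear subspace closed under products. The map $\lambda$ is linear and vanishes on products. Both depend only on $c_1(J),\dots,c_i(J)$.*
* *(b) Suppose $J$ is homogeneous for $\deg$, and $\delta\in\mathfrak u$ lies in $\mathcal N_i(J)$. Then $\delta^0\in\mathcal N_i(J)$. If $c_{i+1}(J)\ne0$, then $\lambda(\delta^0)=\lambda(\delta)$.*
* *(c) Suppose $J$ is homogeneous for $\omega$, and $\delta\in\mathfrak u$ lies in $\mathcal N_i(J)$. Then so does each weight component of $\delta$.*

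*Proof.* Let $c_{i+1}=c_{t,s}$, and put
$$W=J\cap E_{>t},\qquad M=W+E_{>s},\qquad r=t+\sum_{s'\in S,\ t<s'<s}c_{t,s'}(J)\,s'.$$
The space $W$ has basis $\{r^J_{t'}:t'>t\}$. So $W$, $M$ and $r$ depend only on the first $i$ coordinates. The paths $s'\in S$ with $s'\le s$ are linearly independent modulo $M$, since otherwise an element of $W$ would have its tip in $S$.

Let $f\in\mathfrak n$ and $J'=(1+f)J$. Then $J'\cap E_{>t}=(1+f)W$. So $J$ and $J'$ have the same coordinates $c_{t',s'}$ for all $t'>t$ if and only if $fW\subseteq W$.

Assume this holds. Then $(1+f)r_t^J-r_t^{J'}\in J'\cap E_{>t}=W$. Also $f(r_t^J-r)\in E_{>s}$. Hence
$$fr\equiv\sum_{s'\in S,\ t<s'\le s}\bigl(c_{t,s'}(J')-c_{t,s'}(J)\bigr)s'\pmod M.$$
It follows that
$$\mathcal N_i(J)=\{f\in\mathfrak n: fW\subseteq W,\ fr\in ks+M\},\qquad fr\equiv\lambda(f)s\pmod M.\tag{6}$$
Every $f\in\mathcal N_i(J)$ maps $ks+M$ into $M$. This proves (a).

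In (b), the spaces $W$ and $M$ are homogeneous, and $r$ is homogeneous of degree $\deg t$. By (5) and (6), $\delta^0W\subseteq W$ and
$$\delta^0r=\operatorname{pr}_{\deg t}(\delta r)\in\lambda(\delta)\operatorname{pr}_{\deg t}(s)+M.$$
So $\delta^0\in\mathcal N_i(J)$. If $c_{t,s}(J)\ne0$, then $\deg s=\deg t$, and so $\lambda(\delta^0)=\lambda(\delta)$.

In (c), the component of weight $\mu$ is $\sum_a\operatorname{pr}_{a+\mu}\delta\operatorname{pr}_a$, with the projections taken for $\omega$. It preserves $W$ and sends $r$ to $\operatorname{pr}_{\omega(t)+\mu}(\delta r)\in ks+M$. ∎

### 3.4 Proof of Proposition 3.2

We construct ideals $J_0,\dots,J_m\in UI$. Given $J_i$, put
$$U_i=\{g\in U:(g-1)|_E\in\mathcal N_i(J_i)\},\qquad \mathfrak u_i=\{\delta\in\mathfrak u:\delta|_E\in\mathcal N_i(J_i)\}.$$
We maintain two properties.

* **(A$_i$)** For every degree function and every homogeneous $J\in UI$, there is a degree-preserving $h\in U$ with $c_j(hJ)=c_j(J_i)$ for all $j\le i$.
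* **(B$_i$)** The leading move of any $g\in U_i\setminus\{1\}$ is the leading move of some element of $\mathfrak u_i$.

Take $J_0=I$. Both properties hold, since $U_0=U$ and $\mathfrak u_0=\mathfrak u$. Now suppose they hold for some $i<m$.

By Lemma 3.3(a), $U_i$ is a group and $\chi(g)=\lambda((g-1)|_E)$ is a homomorphism $U_i\to(k,+)$. By (3), for pure $\delta\in\mathfrak u_i$ we have
$$\operatorname{Exp}\delta\in U_i,\qquad\chi(\operatorname{Exp}\delta)=\lambda(\delta).\tag{7}$$
The members of $UI$ that share their first $i$ coordinates with $J_i$ form the orbit $U_iJ_i$. On this orbit, $g\in U_i$ adds $\chi(g)$ to the coordinate $c_{i+1}$.

Apply (A$_i$) to $\omega$ and $I$. It shows that this orbit contains an $\omega$-homogeneous ideal. By Lemma 3.3(a) and (c), $\mathfrak u_i$ is therefore closed under taking weight components.

Let $L$ be the set of leading moves of elements of $\mathfrak u_i$. For each $b\in L$ we can thus choose a pure $\delta_b\in\mathfrak u_i$ with leading move $b$ and leading coefficient $1$. These elements form a basis of $\mathfrak u_i$.

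By (B$_i$) we can cancel leading coefficients one after another. So every $g\in U_i$ with leading move $b$ can be written as
$$g=\prod_{b'\in L,\ b'\succeq b}\operatorname{Exp}(\tau_{b'}\delta_{b'})\quad\text{with }\tau_b\ne0,\qquad\text{and then}\quad\chi(g)=\sum_{b'\succeq b}\tau_{b'}\lambda(\delta_{b'}).\tag{8}$$

**Case 1: $\lambda$ vanishes on $\mathfrak u_i$.** By (8), $\chi=0$. So $c_{i+1}$ is constant on $U_iJ_i$. Put $J_{i+1}=J_i$. Then (A$_{i+1}$) follows from (A$_i$). Also $U_{i+1}=U_i$ and $\mathfrak u_{i+1}=\mathfrak u_i$, which gives (B$_{i+1}$).

**Case 2: $\lambda$ does not vanish on $\mathfrak u_i$.** Let $b\in L$ be the last move with $\lambda(\delta_b)\ne0$. Put
$$\delta=\delta_b/\lambda(\delta_b),\qquad J_{i+1}=\operatorname{Exp}(-c_{i+1}(J_i)\,\delta)\,J_i.$$
The first $i$ coordinates are unchanged, and $c_{i+1}(J_{i+1})=0$.

To prove (A$_{i+1}$), let $J\in UI$ be homogeneous for some degree function. By (A$_i$) we may assume $J\in U_iJ_i$. If $c_{i+1}(J)=0$, there is nothing to do. Otherwise Lemma 3.3(b) gives $\delta^0\in\mathfrak u_i$ and $\lambda(\delta^0)=1$. The automorphism $\operatorname{Exp}(-c_{i+1}(J)\,\delta^0)$ preserves degrees. By (7), it keeps the first $i$ coordinates of $J$ and makes the next one zero.

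To prove (B$_{i+1}$), note that $U_{i+1}=\ker\chi$ and $\mathfrak u_{i+1}=\ker(\lambda|_{\mathfrak u_i})$. By (8) and the choice of $b$, no element of $\ker\chi$ has leading move $b$. Every other $b'\in L$ is the leading move of $\delta_{b'}-\lambda(\delta_{b'})\delta\in\mathfrak u_{i+1}$. This is clear for $b'\prec b$, and for $b'\succ b$ we have $\lambda(\delta_{b'})=0$.

This completes the induction. An ideal in $UI$ is determined by its $m$ coordinates, so (A$_m$) proves the proposition with $I_0=J_m$. ∎

**Remark.** Each step only requires solving the linear conditions (6) and applying one explicit automorphism. Each coordinate is either forced by the earlier ones or set to zero. So $I_0$ is the unique member of $UI$ whose pattern of nonzero coordinates is lexicographically least.

## 4. Proofs of Theorems 1 and 2

### Theorem 1(a), (b) and Theorem 2(a)

By Lemma 3.1, condition (H) holds. Let $I_0$ be given by Proposition 3.2. Composing the presentation in (H) with a suitable element of $U$ gives a presentation $\nu_0$ with flag $\Phi$ and kernel $I_0$.

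Let $\nu$ be a presentation with flag $\Phi$ and kernel $J$. By (2), after rescaling arrows we may assume $J\in UI_0$. Apply Proposition 3.2 to $\deg_J$. It shows that $I_0$ is $\deg_J$-homogeneous, so ${\sim_{I_0}}\subseteq{\sim_J}$ by Lemma 2.1.

Let $F$ be a covering compatible with $\Phi$. Choose an adapted presentation $\nu$ with flag $\Phi$. After rescaling arrows, $\nu=\nu_0g$ with $g\in U$. Proposition 3.2 gives a degree-preserving $h\in U$ with $h(\ker\nu)=I_0$.

The presentation $\nu'=\nu h^{-1}$ is still adapted to $F$, and its kernel is $I_0$. Hence $\nu'=\sigma\nu_0$, where $\sigma$ is the automorphism of $A$ induced by $gh^{-1}\in U$. Lemma 2.2(b) provides the exact sequence and a Galois covering $P$ with
$$FP=F_{\nu'}=\sigma F_{\nu_0}.$$

If $Q$ has no parallel arrows, there is only one flag, so these conclusions apply to all presentations and all coverings. In that case $U$ acts trivially on the arrows modulo $E$, so $\sigma$ is the identity on $\mathfrak r/\mathfrak r^2$. ∎

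### Theorem 1(c)

Surjectivity follows from (b). For the covering $\tilde A_{I_0}/N\to A$, the closed walks at $x_0$ of degree $1$ are those whose class lies in $N$. By Lemma 2.2(c), equivalent coverings have the same such walks. This gives injectivity. ∎

### Theorem 2(b)

Suppose $\Phi$ has the stated property. If $F$ is compatible with $\sigma\Phi$, then $\sigma^{-1}F$ is compatible with $\Phi$. So the covering $F_{\nu_0}$ from (a) is universal.

Conversely, let $\Phi$ be the flag of a presentation adapted to a universal covering. It has the stated property by Lemma 2.2(a) and (c). ∎

### Theorem 2(c)

Let $\Gamma$ be the algebraic group of all automorphisms of $B$ fixing the vertices. Evaluation on arrows identifies it with an open subset of $\prod_{\alpha:x\to y}e_x(\operatorname{rad}B)e_y$. Its Lie algebra is spanned by the derivations $\partial_{(\alpha,u)}$, where now $u$ is any nontrivial path parallel to $\alpha$. Formula (5) holds for these derivations too. The kernels of presentations form a single $\Gamma$-orbit $X$ in a Grassmannian of $E$.

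Fix a degree function. Let $Y\subseteq X$ be the closed subvariety of homogeneous ideals, and $\Gamma'\subseteq\Gamma$ the subgroup preserving degrees. The Lie algebra of $\Gamma'$ is spanned by the $\partial_{(\alpha,u)}$ with $\deg\alpha=\deg u$.

Let $J\in Y$. The homogeneous subspaces of $E$ form a disjoint union of products of Grassmannians. So any $\xi\in T_JY$ is a degree-preserving map $J\to E/J$. In characteristic zero orbit maps are separable, so $\xi$ is induced by some $\delta\in\operatorname{Lie}\Gamma$. By (5), it is also induced by $\delta^0\in\operatorname{Lie}\Gamma'$. Thus
$$T_JY=T_J(\Gamma'J).$$
Orbits are smooth and locally closed. Hence $Y$ is smooth at $J$, with the same local dimension as $\Gamma'J$. So every $\Gamma'$-orbit in $Y$ is open, and there are finitely many of them.

The pair $(Y,\Gamma')$ depends only on the partition of the finite path basis of $B$ by degree. Only finitely many pairs therefore occur. Choose presentations $\nu_1,\dots,\nu_n$ whose kernels represent all the orbits for all these pairs.

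Let $F$ be a covering with adapted presentation $\nu$. For some degree-preserving $h\in\Gamma$ and some $j$, the adapted presentation $\nu h^{-1}$ has kernel $\ker\nu_j$. So it equals $\sigma\nu_j$ for an automorphism $\sigma$, and Lemma 2.2(b) finishes the proof. ∎

## 5. Proof of Theorem 3

### 5.1 Part (a): Loewy length $p+3$

For $p=2$ the following algebra is the characteristic 2 example of [L1].

Take vertices $s_0,\dots,s_{p-1}$, $o$ and $z_0,\dots,z_{p-1}$, with arrows
$$s_i\to s_{i+1},\quad z_{i+1}\to z_i\quad(0\le i<p-1),\qquad s_i\to o,\quad o\to z_i\quad(0\le i<p).$$
Let $B$ be $kQ$ modulo the paths of length at least $p+3$. For $0\le i<p$ there is exactly one path $a_i:s_0\to o$ and one path $b_i:o\to z_0$ of length $i+1$. The assignment $a_ib_j\mapsto X^iY^j$ identifies $e_{s_0}Be_{z_0}$, as a vector space, with
$$R=k[X,Y]/\bigl((X^p,Y^p)+(X,Y)^{p+1}\bigr).$$
Every subspace of $R$ is an ideal of $B$, since $s_0$ is a source and $z_0$ is a sink.

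Let $g$ be the automorphism that sends each arrow incident with $o$ to $\sum_u u/(|u|-1)!$, and fixes the other arrows. Here $u$ runs over all paths parallel to the arrow, including the arrow itself, and $|u|\le p$ is the length.

Put $\varepsilon(X)=\sum_{n<p}X^n/n!$ and $Z=X+Y$. Then $g$ acts on $R$ as multiplication by
$$\varepsilon(X)\varepsilon(Y)=\varepsilon(Z)+\Omega,\qquad \Omega=\sum_{0<i<p}\frac{X^iY^{p-i}}{i!\,(p-i)!}\ne0.$$
Since $Z^p=Z\Omega=0$, it maps
$$I=\operatorname{span}(1,Z,\dots,Z^{p-1})\quad\text{onto}\quad J=\operatorname{span}(1+\Omega,Z,\dots,Z^{p-1}).$$

Let $A=B/I\cong B/J$. Both ideals are homogeneous for path length modulo $p$. This gives two coverings of $A$ with group $\mathbb Z/p$. They are connected because some arrow is parallel to a path of length $2$.

Suppose $A$ had a universal covering. By Lemma 2.2(c), these two coverings would have adapted presentations with the same kernel. All arrows have degree $1$ in both. So there would be a $\mathbb Z/p$-graded isomorphism $B/I\to B/J$ fixing the vertices.

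An arrow is the only path with its endpoints whose length is $1$ modulo $p$. So this isomorphism would rescale the arrows. That is impossible, because $a_0b_0\in I$ and $a_0b_0\notin J$. ∎

### 5.2 Part (b): no dominant presentation in characteristic $p$

Choose a prime $q\equiv1\pmod p$ and an element $\zeta\in\mathbb F_q^\times$ of order $p$. Let $G$ be the group of maps $v\mapsto\zeta^jv+v_0$ of $\mathbb F_q^2$, under composition. Let $C\subset G$ be the set of maps with linear part $\zeta$. Taking fixed points is a bijection $C\to\mathbb F_q^2$.

Let $w_1,w_2$ be the translations by the two standard basis vectors. The subgroups $\langle w_1\rangle$ and $\langle w_2\rangle$ are normal and intersect trivially.

For $w\in\{w_1,w_2\}$ define, in the free algebra $k\langle a_x:x\in C\rangle$,
$$f_w(a)=\sum_{x_1,\dots,x_p\in C,\ x_1\cdots x_p=w}a_{x_1}\cdots a_{x_p}.$$
These polynomials were suggested by the quadratic relations of the Fomin–Kirillov algebras. For $\tau:C\to k$, write $f_w(a+\tau)$ for the result of substituting $a_x+\tau(x)$ for $a_x$.

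**Lemma 5.1.**

* *(i) If $\tau$ is constant, then $f_w(a+\tau)=f_w(a)+\tau^p$.*
* *(ii) If neither $f_{w_1}(a+\tau)$ nor $f_{w_2}(a+\tau)$ has a term of length $p-1$, then $\tau$ is constant.*

*Proof.* In the equation $x_1\cdots x_p=w$, any $p-1$ factors in $C$ determine the remaining one, which again lies in $C$.

(i) A given word of length $j<p$ therefore has coefficient $\binom pj|C|^{p-j-1}\tau^{p-j}$. This vanishes for $0<j<p$. For $j=0$ it equals $\tau^p$, because $|C|=q^2=1$ in $k$.

(ii) View $\tau$ as a function on $\mathbb F_q^2$ through fixed points. Take any points $z_0,\dots,z_{p-1}$ with $z_0=w(z_{p-1})$. For $1\le j<p$, let $y_j\in C$ be the element with $y_j(z_j)=z_{j-1}$.

For $0\le j<p$, the solution $x$ of
$$y_1\cdots y_j\,x\,y_{j+1}\cdots y_{p-1}=w$$
fixes $z_j$, as one sees by evaluating at $z_{p-1}$. So the coefficient of $a_{y_1}\cdots a_{y_{p-1}}$ is $\sum_{j=0}^{p-1}\tau(z_j)$, and this sum must vanish.

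If $p\ge3$, the point $z_1$ can be varied freely, so $\tau$ is constant. If $p=2$, then $\tau$ is invariant under $w_1$ and $w_2$. These generate all translations, so $\tau$ is again constant. ∎

**The algebra.** Start with vertices $0,\dots,p$. For each $1\le i\le p$ and $x\in C$, add two vertices $m_{i,x},n_{i,x}$ and four arrows
$$\gamma_{i,x}:i-1\to m_{i,x},\qquad\alpha_{i,x}:m_{i,x}\to i,\qquad\beta_{i,x}:m_{i,x}\to n_{i,x},\qquad\beta'_{i,x}:n_{i,x}\to i.$$
The only bypasses are $(\alpha_{i,x},\beta_{i,x}\beta'_{i,x})$. So there is no double bypass, and a path contains at most $p$ bypassed arrows.

Put $a_{i,x}=\gamma_{i,x}\alpha_{i,x}$ and $b_{i,x}=\gamma_{i,x}\beta_{i,x}\beta'_{i,x}$. Fix $x_*\in C$ and write $b_i=b_{i,x_*}$. Let $L$ be the ideal generated by all elements
$$b_{i,x}-b_i,\qquad a_{i,x}b_{i+1}-b_ia_{i+1,x}.$$
Deleting the letters $b$ and the indices $i$ identifies $e_0(kQ/L)e_p$ with the span of the words of length at most $p$ in the $a_x$.

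Let $I(c_1,c_2)\supseteq L$ be the preimage in $kQ$ of the span of $f_{w_1}+c_1$ and $f_{w_2}+c_2$. It is an admissible ideal. Put $A=kQ/I(0,1)$.

For scalars $\tau=(\tau_{i,x})$, let $\varphi_\tau$ send $\alpha_{i,x}$ to $\alpha_{i,x}+\tau_{i,x}\beta_{i,x}\beta'_{i,x}$ and fix the other arrows. By (2), the kernels of the presentations of $A$ are, up to dilatation, the ideals $\varphi_\tau I(0,1)$.

If $\tau_{i,x}=\tau(x)$ is independent of $i$, then $\varphi_\tau$ preserves $L$ and acts on words by $a\mapsto a+\tau$. Taking $\tau=-1$, Lemma 5.1(i) shows that $I(-1,0)$ is also the kernel of a presentation of $A$.

**There is no dominant presentation.** Define $\deg\alpha_{i,x}=x\in G$, and give all other arrows degree $1$. Then $L$ is homogeneous and $f_w$ has degree $w$. Hence $I(0,1)$ is homogeneous for $\deg$ modulo $\langle w_2\rangle$, and $I(-1,0)$ is homogeneous for $\deg$ modulo $\langle w_1\rangle$.

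Suppose $K$ is the kernel of a dominant presentation. By Lemma 2.1, $\sim_K$-equivalent walks have equal degrees modulo both subgroups. They therefore have equal degrees in $G$, so $K$ is $G$-homogeneous. We may assume $K=\varphi_\tau I(0,1)$.

The path $b_1\cdots b_p$ corresponds to the empty word, so it is not in $I(0,1)$. It is fixed by $\varphi_\tau$, so it is not in $K$. In particular $b_ib_{i+1}\notin K$.

The ideal $K$ contains all $b_{i,x}-b_i$. It also contains the component of degree $1$ of $\varphi_\tau(a_{i,x}b_{i+1}-b_ia_{i+1,x})$. Hence
$$(\tau_{i,x}-\tau_{i+1,x})\,b_ib_{i+1}\in K.$$
So $\tau_{i,x}=\tau(x)$ is independent of $i$, and $K/L$ is spanned by
$$R_1=f_{w_1}(a+\tau),\qquad R_2=f_{w_2}(a+\tau)+1.$$

No word of length less than $p$ has degree $w_j$. So the component of $R_j$ of degree $w_j$ is $f_{w_j}(a)$, and it lies in $K/L$. Comparing terms of length $p$ gives $R_j=f_{w_j}(a)$ for $j=1,2$.

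By Lemma 5.1(ii), $\tau$ is constant. Lemma 5.1(i) then gives both $\tau^p=0$ and $\tau^p+1=0$, a contradiction.

So $A$ has no dominant presentation. By Lemma 2.2(d), it has no universal covering. ∎

### 5.3 Part (c): parallel arrows

Let $f\in\mathbb C[x,y]$ be a cubic form with three distinct linear factors. Let $A$ have objects $0,1,2,3$, with $A_{ij}$ the component of degree $j-i$ of $\mathbb C[x,y]/(f)$. Its quiver has two arrows $x_i,y_i:i-1\to i$ for $i=1,2,3$.

Up to a scalar, a linear substitution turns $f$ into either $x^3+y^3$ or $x^3+xy^2$. Put $\deg x_i=0$ and $\deg y_i=1$, in $\mathbb Z/3$ for the first form and in $\mathbb Z/2$ for the second. This shows that both groups are groups of coverings of $A$, and quotients of fundamental groups of presentations.

Suppose $A$ has a dominant presentation or a universal covering. Then some $\pi_1(Q,K)$ surjects onto both groups; in the second case this follows from Lemma 2.2(b) and (c). So it surjects onto the group $\mu_6\subset\mathbb C^\times$ of sixth roots of unity.

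Composing with $\deg_K$ gives a degree function $\eta:Q_1\to\mu_6$ that takes every value on closed walks. The dilatation $\alpha\mapsto\eta(\alpha)\alpha$ preserves $K$, so it induces an automorphism $\sigma$ of $A$.

Let $g_i\in GL_2(\mathbb C)$ be the action of $\sigma$ on $A_{i-1,i}$. The map $g_i\otimes g_{i+1}$ preserves the kernel of multiplication, which is spanned by $x\otimes y-y\otimes x$. Hence the $g_i$ are proportional. It follows that $g_1$ preserves $\mathbb Cf$, and so permutes the three lines spanned by the factors of $f$.

For some $n\in\{2,3\}$, the map $g_1^n$ fixes all three lines, so every $g_i^n$ is scalar. Then $\eta^n$ agrees on parallel arrows, and is therefore trivial on closed walks. This contradicts the fact that $\eta$ takes a value of order $6$ on a closed walk. ∎

## References

* [BG] K. Bongartz, P. Gabriel, *Covering spaces in representation theory*, Invent. Math. 65 (1982).
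* [BR] B. Briggs, L. Rubio y Degrassi, *Maximal tori in $HH^1$ and the fundamental group*, Int. Math. Res. Not. (2023).
* [CM] C. Cibils, E. Marcos, *Skew category, Galois covering and smash product of a $k$-category*, Proc. Amer. Math. Soc. 134 (2006).
* [CRS] C. Cibils, M. J. Redondo, A. Solotar, *Fundamental group of Schurian categories and the Hurewicz isomorphism*, Doc. Math. 16 (2011).
* [G] E. L. Green, *Graphs with relations, coverings and group-graded algebras*, Trans. Amer. Math. Soc. 279 (1983).
* [L1] P. Le Meur, *The universal cover of an algebra without double bypass*, J. Algebra 312 (2007).
* [L2] P. Le Meur, *The universal cover of a monomial triangular algebra without multiple arrows*, J. Algebra Appl. 7 (2008).
* [L3] P. Le Meur, *Topological invariants of piecewise hereditary algebras*, Trans. Amer. Math. Soc. 363 (2011).
* [MP] R. Martínez-Villa, J. A. de la Peña, *The universal cover of a quiver with relations*, J. Pure Appl. Algebra 30 (1983).
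* [R] R. W. Richardson, *Conjugacy classes in Lie algebras and algebraic groups*, Ann. of Math. 86 (1967).
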